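\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}[1]{\|#1\|_{W^{1,\infty}}}
\newcommand{\cdet}{\mathrm{comp}^{\mathrm{det}}}
\newcommand{\cran}{\mathrm{comp}^{\mathrm{ran}}}
\allowdisplaybreaks

\begin{document}

\title[Particle methods of optimal cost]{Particle methods of optimal cost for structured population models in the bounded Lipschitz distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

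\begin{abstract}
The Escalator Boxcar Train (EBT) solves a nonlinear size-structured population model to accuracy $\eps$ in the flat metric at a cost of order $\eps^{-2}$. We construct a randomized particle method of cost $O(\eps^{-1}\log^2\eps^{-1})$, which is the size of the output up to the logarithms. It works under the standard $W^{1,\infty}$ hypotheses, for rates Lipschitz in time, finitely many feedback variables and any compactly supported initial measure. For rates which are only jointly Lipschitz, we determine the optimal deterministic and randomized cost exponents in every dimension $d$. In these classes no deterministic algorithm improves on the order of the EBT, whereas randomization always does. For Lipschitz interaction kernels and $d\ge3$ the optimal costs are exactly of order $\eps^{-2d-1}$ and $\eps^{-d}$.
\end{abstract}
\maketitle

\section{Introduction}

A population whose individuals grow, die and reproduce at rates depending on their size and on the state of the whole population is described by
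\begin{equation}\label{eq1}
\begin{gathered}
\partial_t\mu_t+\partial_x\big(b(t,\mu_t)\mu_t\big)+c(t,\mu_t)\mu_t=0,\qquad x>0,\\
\big(b(t,\mu_t)\mu_t\big)\big|_{x=0}=\int\beta(t,\mu_t)\,d\mu_t .
\end{gathered}
\end{equation}
This problem is well posed in the space of nonnegative measures with the flat metric \cite{GLMC,book}. Its standard discretization in ecology is the Escalator Boxcar Train (EBT) of de Roos \cite{Roos}, which follows finitely many cohorts along characteristics.

Convergence of the EBT was proved by Br\"annstr\"om, Carlsson and Simpson \cite{BCS}. Gwiazda, Jab{\l}o\'nski, Marciniak-Czochra and Ulikowska \cite{GJMU} proved that the order is one. They also compared the efficiency of two versions of the EBT and of the splitting method of \cite{CGU}, and found little difference. Each of the three schemes moves about $\eps^{-1}$ cohorts through about $\eps^{-1}$ time steps, so accuracy $\eps$ costs $\eps^{-2}$. Later work treats finite differences for measures \cite{ALS}, two-sex models \cite{CGKM} and discontinuous kernels \cite{GMSS}, and compares solvers experimentally \cite{ZDB}. Second order methods are available for smooth data \cite{ADL}. Under the hypotheses of the measure framework we know of no bound better than $\eps^{-2}$, and of no lower bound beyond the size of the output.

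In this paper we ask how efficient any method can be. Our first result is that \eqref{eq1} can be solved at expected cost $O(\eps^{-1}\log^2\eps^{-1})$. The regularity assumed is that of \cite{GJMU}, with Lipschitz dependence on time. The feedback acts through finitely many weighted integrals of $\mu_t$, as in the well-posedness proof and the examples of that paper. An approximation with error $\eps$ may need $\eps^{-1}$ atoms, so only the logarithms can be improved.

Our second result concerns rates which are only jointly Lipschitz, individuals with $d$ state variables, and pair interactions. We find both the optimal deterministic and the optimal randomized cost. For Lipschitz dependence on time, and up to logarithms in the last column, the results are as follows.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Class of models & EBT & Optimal randomized\\
\hline\hline
$\cS$: regularity of \cite{GJMU}, $d=1$ & $\eps^{-2}$ & $\eps^{-1}$\\
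$\cF$: Lipschitz rates, finite feedback, $d=1$ & $\eps^{-2}$ & $\eps^{-4/3}$\\
$\cK$: Lipschitz interaction kernels, $d=1$ & $\eps^{-3}$ & $\eps^{-3/2}$\\
$\cF$, $d\ge2$ & $\eps^{-d-1}$ & $\eps^{-d}$\\
$\cK$, $d\ge2$ & $\eps^{-2d-1}$ & $\eps^{-d}$\\
\hline
\end{tabular}
\end{center}

\noindent
In the last four rows the EBT is optimal among all deterministic algorithms. The last row includes the nonlocal continuity equations of crowd dynamics with arbitrary Lipschitz kernels. For $d\ge3$ it says that a whole simulation with $N$ particles and accuracy $N^{-1/d}$ costs $O(N)$, where direct summation costs $N^{2+1/d}$.

Several of our tools are known. We use sparse grids \cite{BG}, multilevel and multi-index Monte Carlo \cite{HS,Giles,HNT}, random selection of levels \cite{RG}, and Bakhvalov's technique for lower bounds \cite{Bakh}. The exponents for $\cF$ and $\cK$ turn out to be those of the linear problem of parametric integration, found by Heinrich and Sindambiwe \cite{HS}; see \cite{DH} for parametric ordinary differential equations. The closest idea to our multilevel time stepping is due to Jacot \cite{Jacot}. He evaluates accurate approximations of a drift at rare random times, and notes the Poisson limit of this procedure. If accuracy $\eps$ in the drift costs $\eps^{-a}$, his cost exponent is $\max\{a,2\}$. This suggests the exponent $d$ for $d\geq2$, but gives no gain for \eqref{eq1}. Random batches \cite{JLL} reduce the cost of pair sums but move every particle at every step. Multilevel methods for McKean--Vlasov equations \cite{HT,BS} are aimed at expectations of given observables.

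The near-linear scheme rests on a regularity property of \eqref{eq1}. Although the rates are only Lipschitz, life histories are $C^{1,1}$ functions of the initial size and of the time of birth. Hence $\eps^{-1/2}$ cohorts determine all the others. We show that $\eps^{-1/2}$ time steps also suffice, although neither the rates nor the feedback need to have two derivatives.

Section~\ref{Notation} defines the classes of models and the cost. Section~\ref{Algorithms} presents the schemes, and Section~\ref{Convergence} proves their error bounds. Section~\ref{Complexity} proves the complexity theorem, Theorem~\ref{main}. Three auxiliary lemmas are proved in Section~\ref{Proofs}.

\section{Notation}\label{Notation}

We put $\lip{\psi}=\max\{\sup|\psi|,\mathrm{Lip}(\psi)\}$ and $a^+=\max\{a,0\}$, and write $|\mu|$ for the mass of $\mu$. The flat metric is
\[
\rho_F(\mu,\nu)=\sup\Big\{\int\psi\,d(\mu-\nu):\ \lip{\psi}\le1\Big\}.
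\]
Let $\Gamma=\{0\}\times[0,1)^{d-1}$, and let $\sigma$ be the uniform probability measure on $\Gamma$. On $[0,1]\times\R^d$ we consider
\begin{equation}\label{model}
\partial_t\mu_t+\operatorname{div}\big(b(t,\mu_t)\mu_t\big)+c(t,\mu_t)\mu_t=B(t,\mu_t)\,\sigma .
\end{equation}
The rates depend on $\mu$ through a vector valued feedback $E(x)=\int\gamma(t,x,y)\,d\mu(y)$:
\begin{gather*}
b(t,\mu)(x)=\hat b(t,x,E(x)),\qquad c(t,\mu)(x)=\hat c(t,x,E(x)),\\
B(t,\mu)(x)=\int\hat\beta(t,x,y,E(y))\,d\mu(y).
\end{gather*}
For $d=1$ we have $\sigma=\delta_0$, and for $b>0$ equation \eqref{model} is the weak form of \eqref{eq1}.

\begin{definition}\label{classes}
Fix $\alpha\in(0,1]$ and an integer $\Lambda\ge2$.
\begin{itemize}
\item[$\cK$:] The measure $\mu_0\ge0$ is carried by $[0,1)^d$ and $|\mu_0|\le\Lambda$. The functions $\hat b,\hat c,\hat\beta,\gamma$ are bounded by $\Lambda$. They are $\alpha$-H\"older in $t$ and Lipschitz in the other variables, with constant $\Lambda$. Moreover $\hat c,\hat\beta\ge0$.
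\item[$\cF$:] The models in $\cK$ for which $\gamma$ and $\hat\beta$ do not depend on $x$.
\item[$\cS$:] The models in $\cF$ with $d=\alpha=1$, $\gamma=\gamma(y)$ and $\hat b\ge1/\Lambda$, for which $\hat b,\hat c,\hat\beta$ are $\Lambda$-Lipschitz as maps from $(t,E)$ into $W^{1,\infty}(\R)$.
\end{itemize}
\end{definition}

The class $\cS$ has the regularity assumed in \cite{GJMU,CGU}. A strictly positive $\hat b$ is bounded below on the relevant compact set, outside which the rates can be extended by constants. In $\cF$ the dependence on $(t,E)$ is measured only in the supremum norm, as the dependence on the population is in \cite{BCS}. Other time intervals and compact supports reduce to ours by scaling. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\alpha,\Lambda$ and the dimension of $E$.

Put $\bar B=\Lambda^2e^\Lambda$. On measures of mass at most $\Lambda+\bar B$, the function $f=(b,c,B)$ is bounded and
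\begin{equation}\label{lipf}
|f(t,\mu)(x)-f(s,\nu)(y)|\lesssim|t-s|^\alpha+|x-y|+\rho_F(\mu,\nu).
\end{equation}
A star refers to the exact solution, so that $f^*(t,x)=f(t,\mu_t)(x)$. Let $X(t;s,z)$ be the trajectory of $b^*$ starting from $z$ at time $s$, and let $A(t;s,z)=\int_s^tc^*(r,X(r;s,z))\,dr$. The solution is the curve of measures satisfying
\begin{equation}\label{mild}
\mu_t=\int e^{-A(t;0,z)}\delta_{X(t;0,z)}\,d\mu_0(z)+\int_0^t\!\!\int e^{-A(t;s,z)}\delta_{X(t;s,z)}B^*(s,z)\,d\sigma(z)\,ds .
\end{equation}
Existence and uniqueness are standard \cite{GLMC,book}. Indeed, the right side preserves the bound $|\mu_t|\le\Lambda e^{\Lambda t}$, and by \eqref{lipf} it is a contraction for $\sup_te^{-Ct}\rho_F$ with $C$ large. It follows that $0\le B^*\le\bar B$, that $X$ and $A$ are Lipschitz in $(t,s,z)$, and that $\mu_t$ is Lipschitz in $t$. Hence $f^*$ is $\alpha$-H\"older in $t$ and Lipschitz in $x$. Trajectories from $[0,1]^d$ stay in $D=[-\Lambda-1,\Lambda+1]^d$. We denote the nearest point projection onto $D$ by $\pi$.

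Let $h_\ell=2^{-\ell}$, and let $[x]_\ell$ be $x$ rounded down to the grid $h_\ell\Z^d$. Put $P_\ell g(x)=g([x]_\ell)$, $\Delta_0=P_0$ and $\Delta_\ell=P_\ell-P_{\ell-1}$. On a bounded set, $\Delta_\ell g$ is a table of $O(h_\ell^{-d})$ values, and
\begin{equation}\label{haar}
\sup|\Delta_\ell g|+\sup|g-P_\ell g|\lesssim h_\ell\lip{g}.
\end{equation}

\begin{definition}
An algorithm returns a finite list of atoms $\nu$. Each of the following costs one unit: an arithmetic operation or comparison of real numbers; an integer part, exponential or logarithm; a memory access; a point value of $\hat b,\hat c,\hat\beta$ or $\gamma$; the $\mu_0$-measure of a dyadic cube; and, in a randomized algorithm, a uniform random number. For a class $\mathcal C$, let $\cran(\eps,\mathcal C)$ be the infimum of the worst expected cost over all algorithms with $\EE\rho_F(\nu,\mu_1)^2\le\eps^2$ on $\mathcal C$. Restricting to deterministic algorithms defines $\cdet(\eps,\mathcal C)$.
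\end{definition}

We recall that a distribution on $N$ points can be sampled at cost $O(1)$ after a preparation of cost $O(N)$ \cite{Vose}.

\section{Presentation of the algorithms}\label{Algorithms}

\subsection{Escalator Boxcar Train with Euler steps (EBT)}\label{ebt}

Fix a level $\ell$ and put $h=h_\ell$. There are two kinds of cohorts $v$.
\begin{itemize}
\item Each dyadic cube $I\subset[0,1)^d$ of side $h$ gives an initial cohort of size $m_v=\mu_0(I)$. It starts at time $s_v=0$ from the lower corner $z_v$ of $I$.
\item Each integer $0\le j<1/h$ and each dyadic cube $J\subset\Gamma$ of side $h$ give a newborn cohort. It starts at time $s_v=jh$ from the lower corner $z_v=z_J$ of $J$. It is a boundary cohort until it is internalized at time $(j+1)h$. For $d=1$ the only cube is $J=\{0\}$.
\end{itemize}
The state of the scheme is held in \emph{registers}. Each started cohort has a register $Y_v=(X_v,A_v)$ with $Y_v(s_v)=(z_v,0)$. Each $J$ has a register $Q_J$ with $Q_J(0)=0$. They approximate
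\[
Y_v^*(t)=(X,A)(t;s_v,z_v),\qquad Q_J^*(t)=\int_0^tB^*(s,z_J)\,ds.
\]
On internalization, the cohort $(j,J)$ receives the size $m_v=\sigma(J)(\bar Q_{j+1}-\bar Q_j)$. Here $Q_j=Q_J(jh)$, $\bar Q_0=0$, and
\begin{equation}\label{clip}
\bar Q_{j+1}\ \text{ is the point of }\ [\bar Q_j,\bar Q_j+\bar Bh]\ \text{ nearest to }\ Q_{j+1}.
\end{equation}
The approximate solution is
\[
\nu^\ell_t=\sum_vm_v\,e^{-A_v(t)^+}\delta_{\pi X_v(t)},
\]
summed over the initial and the internalized cohorts. Whatever the values of the registers, it is nonnegative, has $O(h^{-d})$ atoms and has mass at most $\Lambda+\bar B$.

Let $\tau$ be the largest power of $2$ with $\tau^\alpha\le h$. At each multiple $t$ of $\tau$, the EBT computes $(b,c)(t,\nu_t^\ell)(\pi X_v)$ and $B(t,\nu_t^\ell)(z_J)$. The registers then move with these constant velocities until time $t+\tau$. This is a fully discrete form of the simplified EBT of \cite{BCS,GJMU}, in which a boundary cohort is counted only after internalization. Put
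\begin{equation}\label{q}
q=1/\alpha\ \text{ for }\cF,\qquad q=d+1/\alpha\ \text{ for }\cK.
\end{equation}
One step costs $O(h^{-d})$ in $\cF$ and $O(h^{-2d})$ in $\cK$, so the total cost is $O(h^{-d-q})$. The following is the first order estimate of \cite{GJMU,CGU} in the form we need.

\begin{proposition}\label{propEBT}
For a model in $\cK$, the registers of the EBT and their velocities are within $O(h)$ of the exact ones, and $\rho_F(\nu_t^\ell,\mu_t)\lesssim h$ on $[0,1]$.
\end{proposition}

\subsection{Fast Escalator Boxcar Train (fEBT)}\label{febt}

Let the model belong to $\cS$. Fix $n\ge1$ and put $H=2^{-n}$, $t_k=kH$. Write $\hat g=(\hat b,\hat c,\hat\beta)$, $E^*(t)=\int\gamma\,d\mu_t$ and
\[
g^*(t,\cdot)=(b^*,c^*,\beta^*)(t,\cdot)=\hat g(t,\cdot,E^*(t)).
\]
We first run the EBT of level $n$, record $E_k=\int\gamma\,d\nu^n_{t_k}$, and set $g_k=(b_k,c_k,\beta_k)=\hat g(t_k,\cdot,E_k)$. By Proposition~\ref{propEBT} and the definition of $\cS$,
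\begin{equation}\label{frozen}
\lip{g^*(t,\cdot)-g_k}\lesssim H+|t-t_k|.
\end{equation}

Individuals are labelled by $\xi\in[-1,1]$. A label $\xi\ge0$ stands for $(s,z)=(0,\xi)$, and a label $\xi\le0$ for $(s,z)=(-\xi,0)$. For $\xi\ge-t$ the exact life history is
\begin{gather*}
Y^*(t,\xi)=(X^*,A^*,R^*)(t,\xi)=(X,A,R)(t;s,z),\\
R(t;s,z)=\int_s^t\beta^*(r,X(r;s,z))\,e^{-A(r;s,z)}\,dr .
\end{gather*}
Thus $R$ counts offspring. At time $t_k$ the scheme holds values $Y_k(\xi)=(X_k,A_k,R_k)(\xi)$ at the \emph{nodes} $\xi\in H\Z\cap[-t_k,1]$, starting from $Y_0(\xi)=(\xi,0,0)$. Between the nodes, $Y_k$ is defined by linear interpolation.

The scheme also holds numbers $0=\bar Q_0\le\dots\le\bar Q_k$, which define a measure $m_k$ on the finer grid $H^2\Z$. A grid point $\xi\in[0,1)$ has mass $\mu_0([\xi,\xi+H^2))$. For $i<k$, the mass $\bar Q_{i+1}-\bar Q_i$ is shared equally by the grid points of $[-t_{i+1},-t_i)$. We store the mass and the first moment of each cell between consecutive nodes. A function which is affine on each cell can then be integrated against $m_k$ at cost $O(1/H)$. Sampling from $m_k$ costs $O(1)$, after a preparation of cost $O(H^{-2})$ at the start and $O(1/H)$ at each step.

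The passage from $t_k$ to $t_{k+1}$ has three parts.

\smallskip\noindent\textbf{(a) Sparse table of the rates.} With $k(i)=2^i\lfloor k/2^i\rfloor$, let
\[
g_k^\sharp=P_ng_k+\sum_{i=1}^n\Delta_{n+i}\,g_{k(i)}\qquad\text{on }2D.
\]
Each term is stored as a table together with its partial sums. The $i$-th table changes only once in $2^i$ steps.

\smallskip\noindent\textbf{(b) Sampling of the feedback.} For $\theta\in[0,H]$ and $Y=(X,A,R)$ put
\[
\Phi_\theta(Y)=e^{-A^+}\Big(e^{-\theta c_k(X)}\gamma\big(X+\theta b_k(X)\big)+\theta\beta_k(X)\gamma(0)\Big).
\]
With $\zeta$ drawn from $m_k/|m_k|$, a sample of the feedback at time $t_k+\theta$ is
\[
Z=\int\Phi_0\big(Y_k([\xi]_n)\big)\,dm_k(\xi)+|m_k|\Big(\Phi_\theta\big(Y_k(\zeta)\big)-\Phi_0\big(Y_k([\zeta]_n)\big)\Big).
\]
The integral is computed once per step, and $Z=0$ if $m_k=0$.

For $0\le\ell\le n$ and $0\le j\le2n$ define a random table as follows. Draw $\theta$ uniformly from $[0,H]$, and then $2^j$ independent samples $Z$ with this $\theta$. Let $Z_i$ be the mean of the first $2^i$ samples. Put $\varphi_i=\hat g(t_k+\theta,\cdot,Z_i)$ and $\varphi_{-1}=g_k$. The table is $T_{\ell j}=\Delta_\ell(\varphi_j-\varphi_{j-1})$ on $D$. Now set
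\[
\Theta_k=\sum_{\ell=0}^n\sum_{j=0}^{2n}\frac1{\lambda_{\ell j}}\sum_{i=1}^{N_{\ell j}}T_{\ell j}^{(i)},\qquad\lambda_{\ell j}=2^{n-\ell-j}.
\]
Here $N_{\ell j}$ is Poisson with mean $\lambda_{\ell j}$, the $T^{(i)}_{\ell j}$ are copies of $T_{\ell j}$, and all these variables are independent given the past.

\smallskip\noindent\textbf{(c) Update.} At each node $\xi$ put $x=\pi X_k(\xi)$ and
\begin{gather*}
(U^1,U^2,U^3)=\int_0^Hg_k^\sharp\big(x+\theta b_k(x)\big)\,d\theta+H\Theta_k(x),\\
Y_{k+1}(\xi)=Y_k(\xi)+\big(U^1,\;U^2,\;e^{-A_k(\xi)^+-Hc_k(x)/2}\,U^3\big).
\end{gather*}
Create the node $-t_{k+1}$ with $Y_{k+1}=0$. Compute $Q_{k+1}=\int R_{k+1}\,dm_k$, and obtain $\bar Q_{k+1}$ from \eqref{clip} with $h=H$.

\smallskip
The output is $\nu=\int e^{-A_k^+}\delta_{X_k}\,dm_k$ for $k=1/H$.

\begin{theorem}\label{thmfast}
For every model in $\cS$, the fEBT has expected cost $O(nH^{-2})$, and
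\[
\big(\EE\rho_F(\nu,\mu_1)^2\big)^{1/2}\lesssim nH^2 .
\]
\end{theorem}

\subsection{Multilevel Escalator Boxcar Train (mEBT)}\label{mebt}

Let the model belong to $\cK$. We keep the cohorts, the registers and the measures $\nu^\ell_t$ of Subsection~\ref{ebt} on all levels $\ell_0\le\ell\le L$ at once, and change only the motion of the registers. We write $Y_r$ for a register of either kind, $s_r$ for its starting time, and $G_r^*=dY_r^*/dt$.

A register $r$ of level $\ell>\ell_0$ has a \emph{parent} $r'$ of level $\ell-1$. This is the register of the same kind whose cell $I$, $[jh,(j+1)h)\times J$ or $J$ contains the cell of $r$. The parent starts no later than $r$, and their starting times and points differ by $O(h_\ell)$. Hence
\begin{equation}\label{parent}
|G_r^*(t)-G_{r'}^*(t)|\lesssim h_\ell\qquad\text{for }t\ge s_r.
\end{equation}

Level $\ell_0$ is the EBT, and $G_r(t)$ denotes the velocities of its registers. On each level $\ell>\ell_0$ we use an \emph{evaluation routine}. Its input consists of a time $t$, a measure $\nu$ on $D$ with $O(h_\ell^{-d})$ atoms and mass at most $\Lambda+\bar B$, and fresh random numbers $\omega$. It returns approximations of $(b,c)$ at $O(h_\ell^{-d})$ given points of $D$, and of $B$ at the points $z_J$. We require of each returned value $\tilde f(x)$ that
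\begin{equation}\label{routine}
|\tilde f(x)|\lesssim1,\qquad\EE_\omega|\tilde f(x)-f^*(t,x)|^2\lesssim h_\ell^2+\rho_F(\nu,\mu_t)^2.
\end{equation}
By \eqref{lipf}, exact evaluation of $f(t,\nu)$ is such a routine. We assume that the routine costs $O(W_\ell)$, where $W_\ell\ge h_\ell^{-d}$ is nondecreasing in $\ell$. Let $G_r(t,\omega)$ be the value it returns for the register $r$, when it is run on $\nu^\ell_{t-}$ at the points $\pi X_v(t-)$ and $z_J$.

Each level $\ell>\ell_0$ has an independent Poisson clock $N_\ell$ of rate $\lambda_\ell$, and every ring comes with a fresh $\omega$. The registers of level $\ell$ obey
\begin{equation}\label{jump}
dY_r=dY_{r'}+\lambda_\ell^{-1}\,(G_r-G_{r'})\,dN_\ell,\qquad t>s_r.
\end{equation}
Thus a cohort is carried along by its parent, and its offset from the parent is corrected only when its own clock rings. The output is $\nu_1^L$.

\begin{theorem}\label{thmmulti}
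Suppose that $\sum_{\ell_0<\ell\le L}h_\ell^2/\lambda_\ell\le h_L^2$. Then
\[
\EE\sup_{t\le1}\rho_F(\nu_t^L,\mu_t)^2\lesssim h_L^2,
\]
and the expected cost is $O\big(h_{\ell_0}^{-d-q}+\sum_\ell\lambda_\ell W_\ell+h_L^{-d}+Lh_L^{-1}\big)$.
\end{theorem}

\section{Convergence of the algorithms}\label{Convergence}

We use three lemmas, whose proofs are in Section~\ref{Proofs}. The first two are deterministic and hold for arbitrary values of the registers.

\begin{lemma}\label{lemclip}
Let $Q_0^*=0$ and $0\le Q^*_{j+1}-Q_j^*\le\bar Bh$. Then \eqref{clip} gives $|\bar Q_j-Q_j^*|\le\max_{1\le i\le j}|Q_i-Q_i^*|$ for $j\ge1$.
\end{lemma}

\begin{lemma}\label{lemflat}
On each level there are deterministic weights $w_v\ge0$ with $\sum_vw_v\lesssim1$ such that, summing over the started cohorts,
\[
\rho_F(\nu_t^\ell,\mu_t)\lesssim h_\ell+\sum_vw_v|Y_v(t)-Y_v^*(t)|+\sum_J\sigma(J)\sup_{s\le t}|Q_J(s)-Q_J^*(s)|.
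\]
\end{lemma}

\begin{lemma}\label{lemsmooth}
For a model in $\cS$, the function $Y^*(t,\cdot)$ is Lipschitz on $[-t,1]$. Its derivative is Lipschitz on each of $[-t,0]$ and $[0,1]$. All these constants are $O(1)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propEBT}]
Let $e(t)$ be the largest error of a register up to time $t$. Lemma~\ref{lemflat} gives $\rho_F(\nu_t^\ell,\mu_t)\lesssim h+e(t)$. By \eqref{lipf}, every velocity has error $O(\tau^\alpha+h+e(t))$. Hence $e(t)\lesssim\int_0^t(h+e)\,ds$, and Gronwall's inequality gives $e\lesssim h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfast}]
\textbf{Step 1: Cost.} The preliminary EBT, the preparation of $m_0$ and the output cost $O(H^{-2})$. In (a), the $i$-th table has $O(2^{n+i})$ entries and is computed $2^{n-i}$ times, so the total is $O(nH^{-2})$. In (b), one table $T_{\ell j}$ costs $O(2^\ell+2^j)$. The expected cost per step is therefore of order
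\[
n^2+2^n+\sum_{\ell,j}\lambda_{\ell j}(2^\ell+2^j)\lesssim n/H.
\]
In (c), the integral equals $b_k(x)^{-1}\int_x^{x+Hb_k(x)}g_k^\sharp$, and is read off from the partial sums at cost $O(n)$. Evaluating $\Theta_k(x)$ also costs $O(n)$. There are $O(1/H)$ nodes and $1/H$ steps.

\smallskip\noindent\textbf{Step 2: Reduction to the errors at the nodes.} For a node $\xi$, let $\eta_k(\xi)$ be the maximum of $|Y_i(\xi)-Y^*(t_i,\xi)|$ over those $i\le k$ at which the node exists. Put $Q^*(t)=\int_0^tB^*\,ds$, $w(\xi)=H+\mu_0([\xi-H,\xi+H))$, and
\[
e_k^2=\sum_{\text{nodes}}w(\xi)\eta_k(\xi)^2,\qquad\bar e_k=\max_{i\le k}|\bar Q_i-Q^*(t_i)|.
\]
Both sequences are nondecreasing, and $\sum w\lesssim1$. By \eqref{clip}, the cells adjacent to a node $\xi$ have $m_k$-mass $O(w(\xi))$. By Lemma~\ref{lemsmooth}, linear interpolation of $Y^*$ has error $O(H^2)$. Hence
\begin{equation}\label{interp}
\int|Y_i(\xi)-Y^*(t_i,\xi)|\,dm_k(\xi)\lesssim H^2+e_i\qquad\text{for }i\in\{k,k+1\}.
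\end{equation}

Let $m_k^*$ be the exact measure of labels. It equals $\mu_0$ on $[0,1)$ and has density $B^*(-\xi)$ on $[-t_k,0)$. The function $s\mapsto(m_k-m_k^*)([-s,0))$ equals $\bar Q_i-Q^*(t_i)$ at $s=t_i$. On $[t_i,t_{i+1}]$ it is $O(H^2+\bar e_{i+1})$, because $B^*$ is Lipschitz and the atoms there have mass $O(H^2)$. On $[0,1)$, the measure $m_k$ is obtained by moving mass by at most $H^2$. Integration by parts now gives, for every Lipschitz function $\Psi$,
\begin{equation}\label{parts}
\Big|\int\Psi\,d(m_k-m_k^*)\Big|\lesssim|\Psi(-t_k)|\,\bar e_k+\mathrm{Lip}(\Psi)\Big(H^2+H\sum_{i\le k}\bar e_i\Big).
\end{equation}

By \eqref{mild} and Fubini's theorem, $Q^*(t_{k+1})=\int R^*(t_{k+1},\xi)\,dm_{k+1}^*$. On $[-t_{k+1},-t_k]$ the integrand is $O(H)$, so replacing $m_{k+1}^*$ by $m_k^*$ changes the integral by $O(H^2)$. We apply \eqref{interp}, and \eqref{parts} with $\Psi=R^*(t_{k+1},\cdot)$, for which $\Psi(-t_k)=O(H)$. This yields
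\[
|Q_{k+1}-Q^*(t_{k+1})|\lesssim H^2+e_{k+1}+H\sum_{i\le k}\bar e_i.
\]
By Lemma~\ref{lemclip} the same bound holds for $\bar e_{k+1}$, and the discrete Gronwall inequality gives $\bar e_k\lesssim H^2+e_k$. Returning to \eqref{interp} and \eqref{parts}, we obtain
\begin{equation}\label{test}
\Big|\int\Phi(Y_k)\,dm_k-\int\Phi(Y^*(t_k,\cdot))\,dm_k^*\Big|\lesssim\lip{\Phi}\,(H^2+e_k).
\end{equation}
In particular, $\rho_F(\nu,\mu_1)\lesssim H^2+e_{1/H}$.

\smallskip\noindent\textbf{Step 3: The sampled feedback.} In this step and the next we condition on the past up to $t_k$. By \eqref{frozen}, an exact life history with values $X^*,A^*$ at time $t_k$ satisfies
\begin{equation}\label{predictor}
X^*(t_k+\theta)=X^*+\theta b_k(X^*)+O(H^2),\quad A^*(t_k+\theta)=A^*+\theta c_k(X^*)+O(H^2).
\end{equation}
The individuals born during $[t_k,t_k+\theta]$ contribute $\theta\gamma(0)\int\beta_k\,d\mu_{t_k}+O(H^2)$ to $E^*(t_k+\theta)$. Therefore
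\[
E^*(t_k+\theta)=\int\Phi_\theta(Y^*(t_k,\cdot))\,dm_k^*+O(H^2).
\]
Given $\theta$, the mean of $Z$ is $\int\Phi_\theta(Y_k)\,dm_k$. We have $\lip{\Phi_\theta}\lesssim1$ and $|\Phi_\theta-\Phi_0|\lesssim H$. Hence the bracket in the definition of $Z$ is $O\big(H+\eta_k([\zeta]_n)+\eta_k([\zeta]_n+H)\big)$. Together with \eqref{test}, this gives
\begin{equation}\label{Z}
|\EE(Z\mid\theta)-E^*(t_k+\theta)|\lesssim H^2+e_k,\qquad\operatorname{Var}(Z\mid\theta)\lesssim H^2+e_k^2.
\end{equation}
Since $\hat g$ is Lipschitz from $(t,E)$ into $W^{1,\infty}$, it follows that
\[
\EE\lip{\varphi_j-\varphi_{j-1}}^2\lesssim2^{-j}(H^2+e_k^2).
\]
For $j=0$ we have also used \eqref{frozen}. A sum of a Poisson$(\lambda)$ number of copies of $T$ has mean $\lambda\EE T$ and variance $\lambda\EE|T|^2$. By \eqref{haar}, for every $x\in D$,
\begin{equation}\label{var}
\operatorname{Var}\Theta_k(x)\lesssim\sum_{\ell,j}H2^{\ell+j}\,4^{-\ell}\,2^{-j}(H^2+e_k^2)\lesssim nH(H^2+e_k^2).
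\end{equation}
The means telescope to $\EE\Theta_k=P_n\EE(\varphi_{2n}-g_k)$. The variable $Z_{2n}$ is an average of $H^{-2}$ samples, so \eqref{Z} gives $\EE|Z_{2n}-E^*(t_k+\theta)|\lesssim H^2+e_k$. By \eqref{frozen} and \eqref{haar}, the operator $P_n$ changes $g^*(t_k+\theta,\cdot)-g_k$ by only $O(H^2)$. Thus
\begin{equation}\label{mean}
\EE\Theta_k(x)=\frac1H\int_0^H\big(g^*(t_k+\theta,x)-g_k(x)\big)\,d\theta+O(H^2+e_k).
\end{equation}

\smallskip\noindent\textbf{Step 4: The error of one step.} We have
\[
g_k-g_k^\sharp=(g_k-P_{2n}g_k)+\sum_{i=1}^n\Delta_{n+i}(g_k-g_{k(i)}),
\]
and $\lip{g_k-g_{k(i)}}\lesssim2^iH$ by \eqref{frozen}. Hence $|g_k-g_k^\sharp|\lesssim nH^2$.

Fix a node $\xi$, and write $\eta=\eta_k(\xi)$ and $y=X^*(t_k+\theta,\xi)$. By \eqref{predictor}, $y$ is within $O(H^2+\eta)$ of $x+\theta b_k(x)$, and within $O(H+\eta)$ of $x$. Split $g^*=g_k+(g^*-g_k)$, where the second term has Lipschitz constant $O(H)$ in space. Then
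\[
g^*(t_k+\theta,y)=g_k\big(x+\theta b_k(x)\big)+\big(g^*(t_k+\theta,x)-g_k(x)\big)+O(H^2+\eta).
\]
Let $U_*$ be the integral of the left side over $\theta\in[0,H]$. By \eqref{var} and \eqref{mean},
\[
|\EE U-U_*|\lesssim H(nH^2+\eta+e_k),\qquad\operatorname{Var}U\lesssim nH^3(H^2+e_k^2).
\]
The exact increments of $X^*$ and $A^*$ are $U_*^1$ and $U_*^2$. For the increment of $R^*$, note that \eqref{predictor} gives
\[
e^{-A^*(t_k+\theta)}=e^{-A^*-Hc_k(X^*)/2}\big(1-(\theta-H/2)c_k(X^*)+O(H^2)\big).
\]
The function $\beta^*$ is Lipschitz along the trajectory, so its integral against $\theta-H/2$ is $O(H^3)$. The increment of $R^*$ is therefore $e^{-A^*-Hc_k(X^*)/2}U_*^3+O(H^3)$. The exponential factor used in (c) is at most $1$, is determined by the past, and differs from this one by $O(\eta)$. Moreover $|U_*|\lesssim H$.

Consequently, the increment of $Y_k(\xi)-Y^*(t_k,\xi)$ is the sum of two terms. One is $O(H(nH^2+\eta+e_k))$. The other is a martingale difference with conditional variance $O(nH^3(H^2+e_k^2))$.

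\smallskip\noindent\textbf{Step 5: Summation.} Let $u_k=\max_\xi\EE\eta_k(\xi)^2$, so that $\EE e_k^2\lesssim u_k$. Every node starts without error. The inequalities of Cauchy--Schwarz and Doob, with $nH^2\le1$, give
\[
u_{k+1}\lesssim n^2H^4+H\sum_{i\le k}u_i.
\]
Hence $u_k\lesssim n^2H^4$ for $k\le1/H$, and Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmulti}]
\textbf{Step 1: Error.} Let $u_\ell(t)$ be the maximum of $\EE\sup_{s_r\le s\le t}|Y_r(s)-Y_r^*(s)|^2$ over the registers of level $\ell$ started by time $t$. Put
\[
V(t)=1+\max_{\ell_0\le\ell\le L}u_\ell(t)/h_\ell^2.
\]
This is finite because the $G_r$ are bounded. The weights in Lemma~\ref{lemflat} are deterministic, so
\begin{equation}\label{levelerror}
\EE\sup_{s\le t}\rho_F(\nu_s^\ell,\mu_s)^2\lesssim h_\ell^2V(t).
\end{equation}
By \eqref{routine}, \eqref{levelerror} and the Lipschitz continuity of $f^*$ in space, a register of level $\ell$ satisfies $\EE|G_r(t)-G_r^*(t)|^2\lesssim h_\ell^2V(t)$, where the expectation includes $\omega$. On level $\ell_0$ this holds by Proposition~\ref{propEBT}. With \eqref{parent} we obtain
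\begin{equation}\label{difference}
\EE|G_r(t)-G_{r'}(t)|^2\lesssim h_\ell^2V(t).
\end{equation}

Let $r=r_\ell,r_{\ell-1},\dots,r_{\ell_0}$ be the chain of ancestors of $r$. Sum \eqref{jump} along the chain and compensate the Poisson integrals. The integrands are predictable, and the compensator on level $k$ is $\int\EE_\omega(G_{r_k}-G_{r_{k-1}})\,ds$. These terms telescope with the velocity of $r_{\ell_0}$, which leaves
\[
Y_r(t)-Y_r^*(t)=\int_{s_r}^t\big(\EE_\omega G_r-G_r^*\big)\,ds+\sum_{k=\ell_0+1}^\ell M_k(t).
\]
The martingales $M_k$ are orthogonal, since the clocks are independent. By \eqref{difference},
\[
\EE|M_k(t)|^2=\frac1{\lambda_k}\int_{s_r}^t\EE|G_{r_k}-G_{r_{k-1}}|^2\,ds\lesssim\frac{h_k^2}{\lambda_k}\int_0^tV\,ds.
\]
For $\ell>\ell_0$, Doob's inequality now gives
\[
u_\ell(t)\lesssim\Big(h_\ell^2+\sum_k\frac{h_k^2}{\lambda_k}\Big)\int_0^tV\,ds\lesssim h_\ell^2\int_0^tV\,ds.
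\]
Also $u_{\ell_0}\lesssim h_{\ell_0}^2$. Hence $V(t)\lesssim1+\int_0^tV\,ds$, and $V\lesssim1$ independently of the number of levels. The error bound is \eqref{levelerror} with $\ell=L$.

\smallskip\noindent\textbf{Step 2: Cost.} Above level $\ell_0$ we store only the offsets $Y_r-Y_{r'}$, which are constant between the rings of their own clock. We generate the clocks as one Poisson process and draw the level of each ring. At a ring of level $\ell$, all registers of levels up to $\ell$ are recovered by adding offsets from coarse to fine, at cost $O(h_\ell^{-d})$. The ring therefore costs $O(W_\ell)$.

At a multiple of $h_\ell$ we must internalize cohorts of level $\ell$ and set the offsets of the new ones. This involves only the registers $Q_J$ and the boundary cohorts of levels up to $\ell$, because the ancestors of a boundary cohort are boundary cohorts. It costs $O(\ell+h_\ell^{1-d})$. Summing over times and levels gives $O(Lh_L^{-1}+h_L^{-d})$, which also covers the initialization and the output.
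\end{proof}

\section{Computational complexity}\label{Complexity}

\begin{theorem}\label{main}
The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item $\eps^{-1}\lesssim\cran(\eps,\cS)\lesssim\eps^{-1}|\log\eps|^2$.
\item Let $\mathcal C$ be $\cF$ or $\cK$, with any $d\ge1$ and $\alpha\in(0,1]$. Let $q$ be as in \eqref{q}, and put $p=\max\{d,\,2(d+q)/(2+q)\}$. Then
\[
\cdet(\eps,\mathcal C)\asymp\eps^{-d-q},\qquad\eps^{-p}\lesssim\cran(\eps,\mathcal C)\lesssim\eps^{-p}|\log\eps|^a.
\]
Here $a=0$ for $d\ge3$ and for $\cF$ with $d=1$; $a=2$ for $\cK$ with $d=1$ and for $\cF$ with $d=2$; and $a=4$ for $\cK$ with $d=2$.
\end{enumerate}
The lower bounds in (2) remain true if only evaluations of the data are counted and the output may be any finite measure.
\end{theorem}

Note that $p=d$ whenever $d\ge2$.

\subsection{Upper bounds}

We use the usual multilevel allocation \cite{HS,Giles}. For any finite set of levels, costs $W_k$ and tolerance $\eta$, the choice $\lambda_k=\eta^{-2}h_kW_k^{-1/2}\sum_ih_iW_i^{1/2}$ gives
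\begin{equation}\label{alloc}
\sum_k\frac{h_k^2}{\lambda_k}=\eta^2,\qquad\sum_k\lambda_kW_k=\eta^{-2}\Big(\sum_kh_kW_k^{1/2}\Big)^2.
\end{equation}
In $\cF$, exact evaluation has cost $W_\ell=h_\ell^{-d}$. In $\cK$ we have to avoid the sums over pairs.

\begin{lemma}\label{lemroutine}
In $\cK$ there is a routine satisfying \eqref{routine} with
\[
W_\ell=h_{\ell_0}h_\ell^{-2}\ \ (d=1),\qquad W_\ell=\ell^2h_\ell^{-2}\ \ (d=2),\qquad W_\ell=h_\ell^{-d}\ \ (d\ge3).
\]
For $d=1$ it uses tables whose total cost is of the same order as that of level $\ell_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemroutine}]
Let $F(x)=\int g(x,y)\,d\nu(y)$, where $\lip{g(\cdot,y)}\lesssim1$ for all $y$. As in \cite{HS}, we estimate the table $\Delta_kF$ from $n_k$ samples of $\nu/|\nu|$, independently for different $k$. This costs $O(n_kh_k^{-d})$, and the variance at each point is $O(h_k^2/n_k)$. Choose the $n_k$ by \eqref{alloc}, with costs $h_k^{-d}$ and tolerance $h_\ell$, and round them up. For any set of levels $k\le\ell$, the sum $\sum_k\Delta_kF$ is then estimated with variance $O(h_\ell^2)$ at a cost of order
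\begin{equation}\label{inner}
h_\ell^{-2}\Big(\sum_kh_k^{1-d/2}\Big)^2+h_\ell^{-d}.
\end{equation}

Let $d\ge2$. We take all $0\le k\le\ell$. Then \eqref{inner} is $O(W_\ell)$, and $\sum_k\Delta_kF=P_\ell F=F+O(h_\ell)$. With $g=\gamma(t,\cdot,\cdot)$ we obtain an approximation $\tilde E$ of the feedback $E$ of $\nu$, with mean square error $O(h_\ell^2)$ at every point. We insert it into $\hat b$ and $\hat c$. For $B$ we repeat the procedure with fresh samples and $g(x,y)=\hat\beta(t,x,y,\tilde E(y))$. The additional error is $O(\int|\tilde E-E|\,d\nu)$. Finally we project the value of $B$ onto $[0,\bar B]$, which cannot increase its distance from $B^*$. Now \eqref{lipf} gives \eqref{routine}.

Let $d=1$ and write $H=h_{\ell_0}$. Once $\tilde E$ is known, $B$ is a single sum, so it suffices to approximate $E$. We take the levels $\ell_0<k\le\ell$, for which \eqref{inner} is $O(W_\ell)$. It remains to estimate $E(x)$ at the $O(1/H)$ points of the coarse grid.

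Let $t'\le t$ be the last Euler time of level $\ell_0$ and let $\nu'=\nu^{\ell_0}_{t'}$, so that $\rho_F(\nu',\mu_t)\lesssim H$. Write
\[
E(x)=\int\gamma(t',x,\cdot)\,d\nu'+\int\big(\gamma(t,x,\cdot)-\gamma(t',x,\cdot)\big)\,d\nu'+\int\gamma(t,x,\cdot)\,d(\nu-\nu').
\]
The first term is tabulated once per Euler step, at cost $O(H^{-2})$. The second has an integrand of size $O(H)$ and is sampled from $\nu'$.

In the third term, round both measures to the grid $y_0<\dots<y_N$ of mesh $h_\ell$ in $D$, with error $O(h_\ell)$. Let $F_i$ be the difference of their masses on $\{y_0,\dots,y_i\}$. The integral of a function $\psi$ against the difference of the rounded measures is
\[
\psi(y_N)F_N-\sum_{i<N}h_\ell F_i\,\frac{\psi(y_{i+1})-\psi(y_i)}{h_\ell}.
\]
Choosing $\psi(y_N)=0$ and slopes $-\operatorname{sign}F_i$ shows that $\sum_{i<N}h_\ell|F_i|\lesssim H+\rho_F(\nu,\mu_t)$. Now take $\psi=\gamma(t,x,\cdot)$ and draw $i<N$ with probability proportional to $|F_i|$. This gives an unbiased sample of the sum, of size $O(H+\rho_F(\nu,\mu_t))$.

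We average $(H/h_\ell)^2$ samples of the second and third terms. The mean square error is $O(h_\ell^2+\rho_F(\nu,\mu_t)^2)$, and the cost for all coarse points is $O(Hh_\ell^{-2})$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Part (1) follows from Theorem~\ref{thmfast} with $nH^2\asymp\eps$. The deterministic bound in (2) follows from Proposition~\ref{propEBT} with $h\asymp\eps$.

For the randomized bound apply Theorem~\ref{thmmulti} with $h_L\asymp\eps$, and choose the $\lambda_\ell$ by \eqref{alloc} with $\eta=h_L$. The sum $\sum_{\ell_0<\ell\le L}h_\ell W_\ell^{1/2}$ is at most of the following order:
\[
\begin{array}{c|ccc}
&d=1&d=2&d\ge3\\\hline
\cF&h_{\ell_0}^{1/2}&L&h_L^{1-d/2}\\
\cK&Lh_{\ell_0}^{1/2}&L^2&h_L^{1-d/2}
\end{array}
\]
For $d\ge2$ take $\ell_0=0$. For $d=1$ take $h_{\ell_0}\asymp\eps^{2/(2+q)}$, so that $h_{\ell_0}^{-1-q}\asymp h_{\ell_0}\eps^{-2}\asymp\eps^{-p}$. The remaining terms $h_L^{-d}+Lh_L^{-1}$ are $O(\eps^{-p})$, because $p\ge d$ and $p>1$.
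\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Throughout, $\mu_0$ is the Lebesgue measure on $[0,1)^d$ and $\hat c=\hat\beta=0$.

For (1) take $\hat b=1$, so that $\mu_1$ is the Lebesgue measure on $[1,2)$. If $\nu$ has $N$ atoms, the test function $\min\{1,\operatorname{dist}(\cdot,\operatorname{supp}\nu)\}$ gives $\rho_F(\nu,\mu_1)\ge1/(4N+4)$. The cost is at least $N$, and the claim follows from Jensen's inequality. We now prove (2).

\smallskip\noindent\textbf{Step 1: A family of models.} Let $h$ and $\tau$ be powers of $2$ with $h^{1/\alpha}\le\tau\le1/4$, and let $\mathbf e$ be the first unit vector. Fix nonnegative functions $\phi\in C_c^\infty((0,1)^d)$ and $\psi\in C_c^\infty((0,1))$ with integral $1$. Put $\phi_j(x)=\phi(x/h-j)$, and $\psi_i(t)=\psi(t/\tau-i)$ for $0\le i<1/(4\tau)$. The index $j$ runs over the $N=h^{-d}/2$ dyadic cubes in the half $x_1\ge1/2$ of the unit cube, and $j'$ runs over those in the other half.

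In $\cF$ take $\gamma=0$ and
\[
\hat b=\Big(1+\kappa h\sum_{j,i}a_{j,i}\,\phi_j(x-t\mathbf e)\,\psi_i(t)\Big)\mathbf e.
\]
In $\cK$ take $\hat b=(1+E)\mathbf e$ for $|E|\le1/2$, extended by constants, and
\[
\gamma=\kappa h\sum_{j,i,j'}a_{j,i,j'}\,\phi_j(x-t\mathbf e)\,\psi_i(t)\,\phi_{j'}(y-t\mathbf e).
\]
The coefficients lie in $[-1,1]$. The terms have disjoint supports, and $h\tau^{-\alpha}\le1$. Hence these models belong to their classes for a small fixed $\kappa>0$. Each evaluation of the data involves at most one coefficient, which is determined by the evaluation point. To each $j$ there correspond $M$ coefficients, where $M=1/(4\tau)$ in $\cF$ and $M=N/(4\tau)$ in $\cK$. Let $S_j$ be their average.

In the frame moving with velocity $\mathbf e$, the half $x_1<1/2$ is at rest. In particular $\int\phi_{j'}(y-t\mathbf e)\,d\mu_t(y)=h^d$ for all $t$. Each cube $j$ is invariant in this frame. Inside it, the coordinate $u=(x-t\mathbf e)/h-j$ moves along the field $\phi(u)\mathbf e$ multiplied by a function of time. The integral of this function is $\kappa'S_j$, where $\kappa'=\kappa/4$ in $\cF$ and $\kappa'=\kappa/8$ in $\cK$. Thus $u(1)=\Psi_{\kappa'S_j}(u(0))$, where $\Psi$ is the flow of $\phi\mathbf e$.

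Choose $\chi\in C_c^\infty((0,1)^d)$ with $\chi(u)=u_1$ on $\operatorname{supp}\phi$, and put $\chi_j(x)=h\chi((x-\mathbf e)/h-j)$. Then $\int\chi_j\,d\mu_1=h^{d+1}T(S_j)$, where
\[
T(S)=\int\chi(\Psi_{\kappa'S}u)\,du,\qquad T'(S)=\kappa'\int\phi(\Psi_{\kappa'S}u)\,du\gtrsim1\quad\text{on }[-1,1].
\]
The $\chi_j$ have disjoint supports and $\lip{\chi_j}\lesssim1$. Testing with $\sum_j\pm\chi_j$ gives, for every finite measure $\nu$,
\begin{equation}\label{separate}
\rho_F(\nu,\mu_1)\gtrsim\sum_j\Big|\int\chi_j\,d\nu-h^{d+1}T(S_j)\Big|.
\end{equation}

\smallskip\noindent\textbf{Step 2: Deterministic algorithms.} Suppose that an algorithm makes at most $NM/2$ evaluations when all coefficients vanish. Change the coefficients it has not seen to $1$. The output is the same, and now $\sum_jS_j\ge N/2$. By \eqref{separate}, the error for one of the two models is $\gtrsim h^{d+1}N\asymp h$. With $\tau\asymp h^{1/\alpha}$ we have $M\asymp h^{-q}$. Choosing $h$ to be a large multiple of $\eps$ gives $\cdet\gtrsim\eps^{-d-q}$.

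\smallskip\noindent\textbf{Step 3: Randomized algorithms.} Suppose that the expected number of evaluations is at most $NM/2$ for every model. Let the coefficients be independent symmetric signs. Condition on the random numbers of the algorithm and on all the coefficients it has seen. This fixes $\nu$, and the unseen coefficients remain independent symmetric signs.

Let $n_j\le M$ be the number of unseen coefficients belonging to $j$, and let $\Xi_j$ be their sum. Then $S_j=s_j+\Xi_j/M$ with $s_j$ fixed. By symmetry and Khintchine's inequality, for every real $y$,
\begin{align*}
\EE|y-T(S_j)|&\ge\tfrac12\EE\big|T(s_j+\Xi_j/M)-T(s_j-\Xi_j/M)\big|\\
&\gtrsim\EE|\Xi_j|/M\gtrsim\sqrt{n_j}/M\ge n_jM^{-3/2}.
\end{align*}
We insert this into \eqref{separate} and remove the conditioning. Since $\EE\sum_jn_j\ge NM/2$, the average error is $\gtrsim hM^{-1/2}$. Hence the expected error is at least of this order for some model.

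With $\tau\asymp h^{1/\alpha}$, an error below a small multiple of $h^{1+q/2}$ thus requires a cost $\gtrsim h^{-d-q}$. This gives $\cran\gtrsim\eps^{-2(d+q)/(2+q)}$. The family in $\cF\subset\cK$ with $\tau=1/4$ has $M=1$, and gives $\cran\gtrsim\eps^{-d}$.
\end{proof}

\begin{remark}
For $\alpha=1$ the lower bounds in $\cF$ already hold for autonomous models, because the feedback can serve as a clock. Take $\gamma(y)=\min\{1,(1/2-y_1)^+\}$ in the family above. Then $E(t)=((1/2-t)^+)^2/2$ for all values of the coefficients, so $\min\{t,1/4\}$ is a Lipschitz function of $E(t)$. Substituting this function for $t$ in $\hat b$, with $\kappa$ small, gives an autonomous model in $\cF$ with the same solution.
\end{remark}

\subsection{Conclusions}

The quadratic cost shared by the schemes compared in \cite{GJMU} is not intrinsic to \eqref{eq1}. In the class $\cS$ the optimal exponent is $1$. For rates which are only jointly Lipschitz, the quadratic cost is unavoidable for deterministic algorithms, and the randomized exponent is exactly $4/3$. With two or more state variables, time stepping and pair interactions together add at most logarithms to the cost of writing down the solution.

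Some questions remain open. We do not know whether the logarithmic factors are necessary. The models used for the lower bounds in Theorem~\ref{main}(2) do not belong to $\cS$, and we only know that $\cdet(\eps,\cS)$ lies between the orders $\eps^{-1}$ and $\eps^{-2}$. Under the hypotheses of \cite{GJMU} with $\alpha<1$ and finite feedback, part (2) lowers the exponent from $1+1/\alpha$ to $(2\alpha+2)/(2\alpha+1)$, which need not be optimal in that smaller class. Finally, the results are asymptotic, and we have not tested the schemes numerically.

\section{Proofs of the auxiliary lemmas}\label{Proofs}

\begin{proof}[Proof of Lemma \ref{lemclip}]
Let $e=\max_{1\le i\le j+1}|Q_i-Q_i^*|$, and assume by induction that $|\bar Q_j-Q_j^*|\le e$. Then
\[
Q_{j+1}^*-e\le\min\{Q_{j+1},\bar Q_j+\bar Bh\}\le\bar Q_{j+1}\le\max\{Q_{j+1},\bar Q_j\}\le Q_{j+1}^*+e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemflat}]
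Write $h=h_\ell$. Put $w_v=\mu_0(I)$ for initial cohorts and $w_v=\bar Bh\sigma(J)$ for newborn ones, so that $m_v\le w_v$. Let $\lip{\psi}\le1$. The function $(X,A)\mapsto e^{-A^+}\psi(\pi X)$ is Lipschitz. Hence replacing $Y_v$ by $Y_v^*$ in $\int\psi\,d\nu_t^\ell$ causes an error $O(\sum_vw_v|Y_v-Y_v^*|)$. What remains is $\sum_vm_v\Psi(s_v,z_v)$, where
\[
\Psi(s,z)=e^{-A(t;s,z)}\psi(X(t;s,z)),\qquad\lip{\Psi}\lesssim1.
\]
Now test \eqref{mild} with $\psi$. The initial cohorts reproduce the first term up to $O(h)$. The second term equals
\[
\sum_J\sigma(J)\sum_{j<\lfloor t/h\rfloor}\Psi(jh,z_J)\big(Q_J^*((j+1)h)-Q_J^*(jh)\big)+O(h).
\]
The internalized cohorts give the same sum with $\bar Q$ in place of $Q_J^*$. The sequence $j\mapsto\Psi(jh,z_J)$ is bounded and has total variation $O(1)$. Summation by parts and Lemma~\ref{lemclip} therefore bound the difference by $O(\sum_J\sigma(J)\sup_{s\le t}|Q_J-Q_J^*|)$.
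\end{proof}

\begin{proof}[Proof of Lemma \ref{lemsmooth}]
We omit the stars. The feedback $E(t)$ is Lipschitz, so by the definition of $\cS$ each $g\in\{b,c,\beta\}$ has bounded derivatives $g_t$, $g_x$ and $g_{tx}$ in the sense of distributions. Extend $g$ by constants in time and mollify. This preserves these bounds and the inequality $b\ge1/\Lambda$, and the corresponding $X,A,R$ converge uniformly. We may therefore assume that the rates are smooth, provided that we use only these bounds.

Call a function of $(t;s,z)$ \emph{regular} if it is bounded and Lipschitz in $(s,z)$, uniformly in $t$. The functions $X,A,R$ are regular. So are $g(t,X)$ and $g_t(t,X)$, the latter because $g_{tx}$ is bounded. Sums, products, exponentials and integrals over $[s,t]$ of regular functions are regular. It suffices to show that the derivatives of $X,A,R$ in $s$ and $z$ are regular.

Let $K=\partial_zX/b(t,X)$. Along a trajectory, $\frac{d}{dt}\partial_zX=b_x\,\partial_zX$ and $\frac{d}{dt}b=b_t+bb_x$. The terms containing $b_x$ cancel in $dK/dt$, and we find
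\[
\frac{dK}{dt}=-\frac{b_t}{b}K,\qquad K=\frac1{b(s,z)}\exp\Big(-\int_s^t\frac{b_t}{b}(r,X)\,dr\Big).
\]
Thus $K$ is regular, and so is $\partial_zX=bK$.

Let $w$ be $K$ or $Ke^{-A}$. Both $w$ and $dw/dt$ are regular. Along a trajectory $g_xb=\frac{d}{dt}g-g_t$, so integration by parts gives
\[
\int_s^tg_x\,b\,w\,dr=\big[gw\big]_s^t-\int_s^t\Big(g_t\,w+g\,\frac{dw}{dr}\Big)dr,
\]
which is regular. Applying this to
\[
\partial_zA=\int_s^tc_x\,bK\,dr,\qquad\partial_zR=\int_s^t\beta_x\,bKe^{-A}\,dr-\int_s^t\beta e^{-A}\partial_zA\,dr,
\]
we see that both are regular. Finally, with the rates evaluated at $(s,z)$,
\[
\partial_sX=-b\,\partial_zX,\qquad\partial_sA=-c-b\,\partial_zA,\qquad\partial_sR=-\beta+cR-b\,\partial_zR,
\]
and these are regular as well.
\end{proof}

\end{document}
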